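\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\db}{\overline\partial}

\begin{document}
\parskip=6pt
\title{\bf Square integrable holomorphic germs\\ and H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lempert extended the strong openness theorem of Guan and Zhou to singular hermitian metrics on holomorphic Hilbert bundles. We give a short, self-contained proof of his theorem. Two applications of H\"ormander's estimate on a ball replace the extension theorem, the selection of curves and the induction on dimension.
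\end{abstract}

\section{Introduction}

Let $x$ be a point of an open set $U\subset\bC^m$, $m\ge1$. We write $\cO_x$ for the ring of holomorphic germs at $x$, and $\mathbf f$ for the germ of a function $f$. To a measurable $u\colon U\to[-\infty,\infty]$ one attaches the ideal
\[
I(u)=\{\mathbf f\in\cO_x\colon |f|^2e^{-u}\text{ is integrable near }x\}.
\]
The strong openness conjecture, see \cite{D2,DK}, predicted that a plurisubharmonic $u$ satisfies $I(u)=I((1+\varepsilon)u)$ for small $\varepsilon>0$. Guan and Zhou proved it in \cite{GZ1}, following work of Favre--Jonsson and Berndtsson \cite{FJ,B}. It is contained in the next result, due to Guan--Zhou and to Lempert, see \cite[Theorem 1.1]{L}.

\begin{thm}
Let $u_j$ be an increasing sequence of plurisubharmonic functions on $U$, whose limit $u$ is locally bounded above. Then $I(u_j)=I(u)$ for large $j$.
\end{thm}

Now let $E\to U$ be a holomorphic Hilbert bundle. Given a possibly singular hermitian metric $h\colon E\to[0,\infty]$, or a decreasing limit of such, let $E(h,x)$ consist of the germs at $x$ of those holomorphic sections $f$ for which $h(f)$ is integrable near $x$. These $\cO_x$--modules are the stalks of a sheaf $\cE(h)$. Our subject is the main result of \cite{L}, whose terminology is recalled in Section 3.

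\begin{thm}[Lempert]
Let $h_1\ge h_2\ge\ldots$ be hermitian metrics on $E$, each with Nakano curvature dominating $0$, and let their limit $h$ majorize a continuous hermitian metric. If $E$ has finite rank, or if the sheaf $\bigcup_j\cE(h_j)$ is locally finitely generated, then this sheaf equals $\cE(h)$.
\end{thm}

The proofs in \cite{GZ1,Hi,L} go by induction on $m$ and extend sections from hyperplanes by a theorem of Ohsawa--Takegoshi type. They combine this with a selection of curves or, in \cite{Hi}, with standard bases. Other proofs of strong openness solve a $\db$--equation after cutting off along the sublevel sets of the weight \cite{GZ2}, or use a division theorem \cite{T}. Liu, Xiao, Yang and Zhou \cite{LXYZ} treat bundles of finite rank by means of the weight $-\log\det h$, and point out that this is an obstacle to extending their method to infinite rank. Closest to the present paper is Chen's short proof for ideals \cite[Lemma 3.1.13, Theorem 3.1.14]{C}, which combines an approximation lemma for weighted Bergman spaces with Krull's theorem. He reports that L.~Zhang and Z.~Zhang independently derived strong openness from the stability of Bergman kernels. We too will approximate and then invoke Krull, and I claim no priority for this plan. Its last step is familiar from Nadel's coherence theorem \cite{N}.

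Our argument rests on cutting off along the zeros of a holomorphic function. Let $M=\bigcup_jE(h_j,x)$ and $\mathbf f\in E(h,x)$, and suppose that $\mathbf a\mathbf f\in M$ for some nonzero $\mathbf a\in\cO_x$. Away from the zeros of $a$ the convergence $h_j(f)\to h(f)$ is dominated. Near the zeros we cut $f$ off, and H\"ormander's estimate with a bounded smooth weight corrects the result to an element of $M$ close to $f$. The cut-off is independent of $j$ and does not involve the metrics, so it works equally well in any rank. For ideals the existence of $a$ is classical. For bundles it comes from a second application of the same estimate, Lemma 5.1.

Section 2 proves Theorem 1.1 from two classical facts. Sections 3--6 prove Theorem 1.2, including the $L^2$ estimate it needs, and use no result of \cite{L}. Apart from elementary function theory and Hilbert space theory, they rely only on $\cO_x$ being Noetherian and on Krull's intersection theorem.

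\section{The proof of Theorem 1.1}

We take $x=0$, and $B$ will be a ball centered there. Integrals are with respect to Lebesgue measure. For the whole paper we fix a smooth $\chi\colon\bR\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$.

The two classical facts concern a plurisubharmonic $v\not\equiv-\infty$ on $B$. The first, due to H\"ormander and Bombieri, is that $I(v)\ne0$, see \cite[Section 4.4]{H2}. The second is H\"ormander's estimate \cite{H1,D1}: if $s$ is smooth, $\psi$ is smooth and plurisubharmonic, and $G\ge0$ is a continuous function on $B$ such that $i\,\partial\overline s\wedge\db s\le G\,i\partial\db\psi$, then some $g\in\cO(B)$ satisfies
\begin{equation}\label{classical}
\int_B|s-g|^2e^{-v-\psi}\le\int_BGe^{-v-\psi}.
\end{equation}
We also recall why submodules are closed.

\begin{prop}
Let $M\subset\cO_0^r$ be a submodule. If holomorphic maps $g_n\colon B\to\bC^r$ have germs in $M$ and converge locally uniformly to $f$, then $\mathbf f\in M$.
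\end{prop}

\begin{proof}
Let $\mathfrak m\subset\cO_0$ be the maximal ideal. The image of $M$ in the finite dimensional space $\cO_0^r/\mathfrak m^q\cO_0^r$ is a linear subspace, hence closed. Since Taylor coefficients converge, $\mathbf f\in\bigcap_q(M+\mathfrak m^q\cO_0^r)$. By Krull's theorem this intersection is $M$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
As $\cO_0$ is Noetherian, it is enough to show that each $\mathbf f\in I(u)$ lies in $\bigcup_jI(u_j)$. Write $h_j(f)=|f|^2e^{-u_j}$ and $h(f)=|f|^2e^{-u}$. We can assume $u_1\not\equiv-\infty$ near $0$, so that $I(u_1)\neq0$. Thus for a small ball $B$ there is a holomorphic $a\not\equiv0$ near $\overline B$ with
\begin{equation}\label{start}
|a|\le1,\qquad\int_Bh(f)<\infty,\qquad\int_Bh_1(af)<\infty.
\end{equation}
The functions
\[
\tau_n=(|a|^2+4^{-n})^{1/n},\qquad n=1,2,\ldots,
\]
are smooth and plurisubharmonic, $0<\tau_n\le2$, and $\tau_n\to1$ almost everywhere. Where $\tau_n>1/2$ we have $|a|\ge2^{-n}$, and so
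\begin{equation}\label{dom}
h_j(f)\le4^nh_1(af)\qquad\text{on }\{\tau_n>1/2\},\text{ for all }j.
\end{equation}
Since $i\partial\db(\tau_n^2)\ge i\partial\tau_n\wedge\db\tau_n$, we may apply \eqref{classical} with $v=u_j$, $s=\chi(\tau_n)f$, $\psi=\tau_n^2\le4$ and $G=\chi'(\tau_n)^2|f|^2$. We obtain holomorphic $g_{nj}$ such that
\begin{equation}\label{main}
\int_Bh_j\big(\chi(\tau_n)f-g_{nj}\big)\le e^4\int_B\chi'(\tau_n)^2h_j(f).
\end{equation}
By \eqref{dom} and \eqref{main}, $\int_Bh_j(g_{nj})<\infty$. Moreover, as $h\le h_j$,
\[
\int_Bh(f-g_{nj})\le2\int_B\big(1-\chi(\tau_n)\big)^2h(f)+2e^4\int_B\chi'(\tau_n)^2h_j(f).
\]
First let $j\to\infty$. By \eqref{dom} and dominated convergence, $h_j$ turns into $h$ in the last integral. Then let $n\to\infty$. Both terms on the right tend to $0$, again by dominated convergence, because $\chi(1)=1$ and $\chi'(1)=0$. So with suitable $j(n)$ the functions $g_n=g_{n,j(n)}$ satisfy $\int_Bh(f-g_n)\to0$. Since $h$ is bounded below, $g_n\to f$ locally uniformly, and Proposition 2.1 finishes the proof.
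\end{proof}

\section{Hermitian metrics and their curvature}

Theorem 1.2 is local, so let $E=U\times H$, with $(H,\langle\,,\rangle)$ a Hilbert space, and view sections as maps into $H$. A hermitian metric of class $C^q$ is given by $k(\xi,\xi')=\langle P(z)\xi,\xi'\rangle$, where $P$ is $C^q$ in the operator norm and its values are positive invertible operators. We abbreviate $k(\xi,\xi)$ to $k(\xi)$ and suppress the base point $z$.

Let $q=2$. With $\partial_\nu=\partial/\partial z_\nu$ and $\db_\nu=\partial/\partial\overline z_\nu$ put
\[
D_\nu s=P^{-1}\partial_\nu(Ps),\qquad R_{\mu\nu}=D_\mu\db_\nu-\db_\nu D_\mu=-\db_\nu(P^{-1}\partial_\mu P).
\]
Sections $s,t$ of class $C^1$ obey
\begin{equation}\label{leib}
\partial_\nu k(s,t)=k(D_\nu s,t)+k(s,\db_\nu t),\qquad
\db_\nu k(s,t)=k(\db_\nu s,t)+k(s,D_\nu t).
\end{equation}
The Nakano curvature of $k$ is the hermitian form
\[
N(\xi_1,\ldots,\xi_m)=\sum_{\mu,\nu}k(R_{\mu\nu}\xi_\mu,\xi_\nu),\qquad\xi_\nu\in H.
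\]
Multiplying $k$ by $e^{-\psi}$ adds $\partial_\mu\db_\nu\psi$ to $R_{\mu\nu}$. The following is the notion introduced in \cite[Definition 4.2]{L}.

\begin{defn}
A function $h\colon E\to[0,\infty]$ is a hermitian metric with Nakano curvature dominating $0$ if it is the pointwise limit of $C^2$ hermitian metrics $k_1\le k_2\le\ldots$, all of which have $N\ge0$.
\end{defn}

If $v$ is plurisubharmonic, convolution shows that $|\xi|^2e^{-v}$ is locally such a metric. Hence Theorem 1.1 is also a special case of Theorem 1.2.

From now on $B$ is the unit ball and $\overline B\subset U$. Set
\[
\rho=1-|z|^2,\qquad\theta=e^{-4/\rho}\ \text{ on }B,\qquad\theta=0\ \text{ off }B.
\]
Then $\theta$ is smooth on $\bC^m$. We let $A(h)$ be the space of holomorphic $g\colon B\to H$ with $\int_Bh(g)\theta<\infty$. A standard weak compactness argument, compare \cite[Lemma 4.3]{L}, will take us from $k_l$ to $h$.

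\begin{lem}
Let $k_l$ increase to $h$ as in Definition 3.1, and let $g_l\in A(k_l)$ satisfy $\sup_l\int_Bk_l(g_l)\theta<\infty$. Then there is a $g\in A(h)$ such that, along a subsequence, for all $z\in B$ and $\xi\in H$
\[
g_l(z)\to g(z)\ \text{ weakly},\qquad h(\xi-g(z))\le\liminf_lk_l(\xi-g_l(z)).
\]
\end{lem}

\begin{proof}
By the mean value property, $A(k_1)$ is a Hilbert space on which the maps $g\mapsto g(z)$ are continuous. The $g_l$ are bounded in it; let $g$ be the weak limit of a subsequence. For fixed $q$,
\[
k_q(\xi-g(z))\le\liminf_lk_q(\xi-g_l(z))\le\liminf_lk_l(\xi-g_l(z)).
\]
Now let $q\to\infty$. The case $\xi=0$ and Fatou's lemma show that $g\in A(h)$.
\end{proof}

\section{The $\db$--equation and H\"ormander's estimate}

A general form of H\"ormander's estimate for Hilbert bundles is stated in \cite[Theorem 5.1]{L}. We need it only on a ball, and the factor $\theta$ does us no harm. In this form it has a short proof, which is H\"ormander's own \cite[Sections 4.1, 4.2]{H2} with explicit weights.

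\begin{thm}
Near $\overline B$ let $k$ be a $C^2$ hermitian metric with $N\ge0$, $\psi$ a smooth plurisubharmonic function, $s$ a $C^1$ section and $G\ge0$ a continuous function. Suppose that on $B$
\begin{equation}\label{hyp}
\Big|\sum_\nu k(\db_\nu s,\xi_\nu)\Big|^2\le G\sum_{\mu,\nu}(\partial_\mu\db_\nu\psi)\,k(\xi_\mu,\xi_\nu)\qquad\text{for all }\xi_1,\ldots,\xi_m\in H.
\end{equation}
Then there is a $g\in A(k)$ such that, with $\eta=\theta e^{-\psi}$,
\[
\int_Bk(s-g)\eta\le\int_BG\eta,\qquad\int_Bk(g)\eta\le\int_Bk(s)\eta.
\]
\end{thm}

\begin{proof}
In this proof $D_\nu$ and $N$ refer to the metric $\kappa=\eta k$ over $B$. We write $(\,,)$ and $\|\ \|$ for the inner product and norm of $L^2(B,\kappa)$, a space of Bochner measurable sections. For a $(0,1)$ form $\gamma=\sum\gamma_\nu d\overline z_\nu$ put
\begin{gather*}
\|\gamma\|^2=\sum_\nu\|\gamma_\nu\|^2,\qquad\|\db\gamma\|^2=\sum_{\mu<\nu}\|\db_\mu\gamma_\nu-\db_\nu\gamma_\mu\|^2,\\
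\delta\gamma=-\sum_\nu D_\nu\gamma_\nu,\qquad\Psi(\gamma)=\sum_{\mu,\nu}(\partial_\mu\db_\nu\psi)\,\kappa(\gamma_\mu,\gamma_\nu).
\end{gather*}
If $\gamma$ is smooth and compactly supported in $B$, two integrations by parts based on \eqref{leib} give
\[
\|\delta\gamma\|^2=-\sum_{\mu,\nu}(\db_\nu D_\mu\gamma_\mu,\gamma_\nu)
=\int_BN(\gamma)+\sum_{\mu,\nu}(\db_\nu\gamma_\mu,\db_\mu\gamma_\nu).
\]
The last sum equals $\sum_{\mu,\nu}\|\db_\mu\gamma_\nu\|^2-\|\db\gamma\|^2$. The complex Hessian of $1/\rho$ is at least $\rho^{-2}$ times the identity, so $N(\gamma)\ge\Psi(\gamma)+4\rho^{-2}\sum_\nu\kappa(\gamma_\nu)$. Therefore
\begin{equation}\label{apriori}
\int_B\Psi(\gamma)+4\|\gamma/\rho\|^2\le\|\delta\gamma\|^2+\|\db\gamma\|^2.
\end{equation}
This remains true whenever $\gamma/\rho$ and the distributions $\delta\gamma$, $\db\gamma$ have finite norm. For compactly supported $\gamma$ it follows by convolution, since $D_\nu-\partial_\nu$ is multiplication by a locally bounded operator function. In general, apply it to $\chi(n\rho)\gamma$ and let $n\to\infty$. The gradient of $\chi(n\rho)$ is $O(1/\rho)$, uniformly in $n$, and vanishes where $\rho\ge1/n$, so the extra terms tend to $0$.

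Let $T$ be $\db$, with its maximal domain, acting from $L^2(B,\kappa)$ to the space of $(0,1)$ forms $\beta$ normed by $\|\rho\beta\|$. It is closed and densely defined, with kernel $A(k)$. Let $g$ be the orthogonal projection of $s$ on this kernel, so that $\|g\|\le\|s\|$. Then $s-g$ is in the closure of the range of $T^*$. As $T^*$ vanishes on the orthogonal complement of the range of $T$, we can write $s-g=\lim T^*\beta^n$ with $\beta^n$ in the closure of the range of $T$. In particular $\db\beta^n=0$.

Let $\beta$ be one of the $\beta^n$, and $\gamma=\rho^2\beta$. Then $\|\gamma/\rho\|<\infty$, and testing against compactly supported sections shows that $\delta\gamma=T^*\beta$. Also $\db\gamma=2\db\rho\wedge\gamma/\rho$ and $|\db\rho|\le1$, whence $\|\db\gamma\|^2\le4\|\gamma/\rho\|^2$. Thus \eqref{apriori} gives $\int_B\Psi(\gamma)\le\|T^*\beta\|^2$. By \eqref{hyp} and Schwarz's inequality,
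\[
|(s,T^*\beta)|^2=\Big|\sum_\nu(\db_\nu s,\gamma_\nu)\Big|^2\le\int_BG\eta\int_B\Psi(\gamma)\le\|T^*\beta\|^2\int_BG\eta.
\]
Since $(s,s-g)=\|s-g\|^2$, in the limit we get $\|s-g\|^4\le\|s-g\|^2\int_BG\eta$.
\end{proof}

The first application is the counterpart of \eqref{main}.

\begin{cor}
Near $\overline B$ let $h$ be a hermitian metric with Nakano curvature dominating $0$, $f$ a holomorphic section, and $\tau$ a smooth plurisubharmonic function with $0\le\tau\le2$. If $h(f)$ is integrable over $B\cap\{\tau>1/2\}$, then some $g\in A(h)$ satisfies
\[
\int_Bh\big(\chi(\tau)f-g\big)\theta\le e^4\int_B\chi'(\tau)^2h(f)\theta.
\]
\end{cor}

\begin{proof}
Let $k_l$ be as in Definition 3.1, $s=\chi(\tau)f$ and $\psi=\tau^2$. Setting $\xi=\sum(\partial_\nu\tau)\xi_\nu$, we have
\[
\sum_\nu k_l(\db_\nu s,\xi_\nu)=\chi'(\tau)k_l(f,\xi),\qquad\sum_{\mu,\nu}(\partial_\mu\db_\nu\psi)\,k_l(\xi_\mu,\xi_\nu)\ge2k_l(\xi).
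\]
So \eqref{hyp} holds for $k_l$ with $G=\chi'(\tau)^2k_l(f)$. As $0\le\psi\le4$ and $k_l\le h$, Theorem 4.1 yields $g_l\in A(k_l)$ with
\[
\int_Bk_l(s-g_l)\theta\le e^4\int_B\chi'(\tau)^2h(f)\theta,\qquad\int_Bk_l(g_l)\theta\le e^4\int_Bh(s)\theta<\infty.
\]
Lemma 3.2 and Fatou's lemma provide $g$.
\end{proof}

\section{A substitute for the extension theorem}

We next show that $A(h)$ is large enough to detect vectors of finite length, at almost every point. This would follow from an Ohsawa--Takegoshi theorem such as \cite[Theorem 6.1]{L}, but Theorem 4.1 suffices. We convert a holomorphic linear form into a section by means of the metric, as Skoda does in division problems \cite{S}. We then use weights concentrated near a point, much as in the converse to H\"ormander's theorem in \cite{DNWZ}.

\begin{lem}
Near $\overline B$ let $h$ be a hermitian metric with Nakano curvature dominating $0$, and $\ell$ a holomorphic map into $H^*$. Suppose that $\ell g\equiv0$ for every $g\in A(h)$. Then for almost every $z\in B$ the form $\ell(z)$ annihilates all $\xi\in E_z$ with $h(\xi)<\infty$.
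\end{lem}

\begin{proof}
With $k_l$ as in Definition 3.1, define $C^2$ sections $s_l$ by $\ell\xi=k_l(\xi,s_l)$, $\xi\in H$. The functions
\[
\varphi_l=k_l(s_l)=\sup\{|\ell\xi|^2\colon k_l(\xi)\le1\}
\]
decrease to a bounded function $\varphi\ge0$ on $\overline B$, and $|\ell\xi|^2\le\varphi\,h(\xi)$ whenever $h(\xi)<\infty$. We will prove that $\varphi=0$ almost everywhere.

Let $D_\nu$ and $R_{\mu\nu}$ refer to $k_l$, and let $\Delta=\sum\partial_\nu\db_\nu$. Since $\ell$ is holomorphic, \eqref{leib} shows that $D_\nu s_l=0$, and then that
\[
\Delta\varphi_l=\sum_\nu\partial_\nu k_l(\db_\nu s_l,s_l)=\sum_\nu k_l(R_{\nu\nu}s_l,s_l)+\sum_\nu k_l(\db_\nu s_l)\ge\sum_\nu k_l(\db_\nu s_l).
\]
Fix $p>0$ and $w\in\bC^m$. By Schwarz's inequality, \eqref{hyp} holds for $k_l$ and $s_l$ with $\psi=p|z-w|^2$ and $G=\Delta\varphi_l/p$. The function $\eta=\theta e^{-p|z-w|^2}$ is smooth on $\bC^m$ and supported in $\overline B$. So Theorem 4.1 gives $g_l\in A(k_l)$ with
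\begin{equation}\label{gauss}
p\int_Bk_l(s_l-g_l)\eta\le\int_B\eta\,\Delta\varphi_l=\int_B\varphi_l\,\Delta\eta,\qquad\int_Bk_l(g_l)\eta\le\int_B\varphi_1\eta.
\end{equation}
By Lemma 3.2 a subsequence of $g_l$ converges weakly at each point to some $g\in A(h)$. Along it $\ell g_l\to\ell g=0$, and hence
\[
k_l(s_l-g_l)\ge\varphi_l-2\,\mathrm{Re}\,\ell g_l\to\varphi.
\]
Applying Fatou's lemma and dominated convergence to the first inequality in \eqref{gauss}, we find
\[
p\int_B\varphi\,\eta\le\int_B\varphi\,\Delta\eta.
\]
Now integrate over $w\in\bC^m$. The integral of $e^{-p|z-w|^2}$ in $w$ is a constant $c>0$, independent of $z$. So the integrals of $\eta$ and $\Delta\eta$ are $c\theta$ and $c\Delta\theta$, and by Fubini's theorem
\[
p\int_B\varphi\,\theta\le\int_B\varphi\,\Delta\theta.
\]
As $p$ can be arbitrarily large, $\varphi=0$ almost everywhere.
\end{proof}

\section{The proof of Theorem 1.2}

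We take $x=0$ and $E=U\times H$. The hypotheses are invariant under dilations, so any small ball about $0$ can serve as $B$. Linear independence of germs will be understood over $\cO_0$.

\begin{prop}
If $\mathbf f^1,\ldots,\mathbf f^r$ are independent germs of holomorphic maps into $H$, then $\det(\pi\mathbf f^1,\ldots,\pi\mathbf f^r)\ne0$ for some continuous linear $\pi\colon H\to\bC^r$.
\end{prop}

\begin{proof}
Let $K$ be the field of fractions of $\cO_0$. The vectors $(\lambda\mathbf f^1,\ldots,\lambda\mathbf f^r)$, $\lambda\in H^*$, span $K^r$. Otherwise there would be $\mathbf c_i\in\cO_0$, not all zero, with $\lambda\sum\mathbf c_i\mathbf f^i=0$ for every $\lambda$, and then $\sum\mathbf c_i\mathbf f^i=0$. Choose $r$ of these vectors that form a basis, and take the corresponding $\lambda$ as the components of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $M=\bigcup_jE(h_j,0)\subset E(h,0)$. Under either assumption of the theorem, the size of independent families in $M$ is bounded. Fix a maximal such family $\mathbf g^1,\ldots,\mathbf g^r$, with $r\ge0$. We first claim that each $\mathbf f\in E(h,0)$ satisfies a relation
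\begin{equation}\label{rel}
\mathbf a\mathbf f=\sum_i\mathbf c_i\mathbf g^i,\qquad\mathbf a,\mathbf c_i\in\cO_0,\quad\mathbf a\ne0.
\end{equation}
If not, then $\mathbf g^1,\ldots,\mathbf g^r,\mathbf f$ are independent. Choose $B$ so that $f$ and the $g^i$ are holomorphic near $\overline B$ and $\int_Bh(f)<\infty$. Proposition 6.1 gives $\pi'\colon H\to\bC^{r+1}$ such that the linear forms
\[
\ell(z)\xi=\det\big(\pi'g^1(z),\ldots,\pi'g^r(z),\pi'\xi\big)
\]
satisfy $\ell f\not\equiv0$. Any $g\in A(h_j)$ has its germ in $M$. By maximality $\ell g$ vanishes near $0$, hence on $B$. Thus Lemma 5.1 applies to every $h_j$. For almost every $z$ we have $h(f(z))<\infty$, that is, $h_j(f(z))<\infty$ for some $j$. Therefore $\ell f=0$ almost everywhere, a contradiction. This proves \eqref{rel}.

Now fix $\mathbf f\in E(h,0)$. By \eqref{rel}, $\mathbf a\mathbf f\in M$. After discarding finitely many $h_j$, shrinking $B$ and multiplying $a$ by a constant, we have \eqref{start}, and so \eqref{dom}. Corollary 4.2, applied to $h_j$ and $\tau_n$, gives $g_{nj}\in A(h_j)$ that satisfy \eqref{main} with the factor $\theta$ in both integrals. As before,
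\[
\int_Bh(f-g_{nj})\theta\le2\int_B\big(1-\chi(\tau_n)\big)^2h(f)\theta+2e^4\int_B\chi'(\tau_n)^2h_j(f)\theta,
\]
and the right side tends to $0$ if first $j\to\infty$ and then $n\to\infty$. Since $h$ majorizes a continuous metric, we obtain holomorphic $g_n\colon B\to H$, with germs in $M$, that converge locally uniformly to $f$.

Finally, let $\pi\colon H\to\bC^r$ be the map that Proposition 6.1 associates with $\mathbf g^1,\ldots,\mathbf g^r$. It is injective on $E(h,0)$. Indeed, if an element of $E(h,0)$ is annihilated by $\pi$, then applying $\pi$ to its relation \eqref{rel} shows that all $\mathbf c_i=0$, so the element is $0$. Since $\pi g_n\to\pi f$, Proposition 2.1 gives $\pi\mathbf f\in\pi M$. By injectivity, $\mathbf f\in M$.
\end{proof}

The proof used the finiteness assumption at one point only: it shows that $M=E(h,x)$ as soon as the single stalk $M$ has finite rank over $\cO_x$. In that case $\pi$ embeds $E(h,x)$ in $\cO_x^r$, so $E(h,x)$ is finitely generated and equals $E(h_j,x)$ for large $j$. The example in \cite[Section 7]{L} shows that some finiteness is necessary. Lempert asks there whether, in its absence, sections in $L^2(h)$ can still be approximated by holomorphic sections in $\bigcup_jL^2(h_j)$. Our approximation depends on the relation \eqref{rel}, and so does not settle that question.

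\end{document}
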